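\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mirr}{\mathcal{M}^{irr}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

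\title[Rubber maps and the Abel--Jacobi section]{Rubber Maps and the
Abel--Jacobi Section:\\ A Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalieri, Marcus and Wise proved that, on $\sM^{rt}_{g,T}$, the virtual class
of the space of rubber maps to $\PP^1$ pushes forward to the Abel--Jacobi
pullback of the zero section of the universal Jacobian. We give a short proof.
Twisting by the Poincar\'e bundle makes the space of rubber maps a fiber of a
family over the Jacobian. For reasons of dimension, the virtual class of this
family pushes forward to the Abel--Jacobi section, and the theorem follows by
deformation invariance. The argument works over all of $\Mbar_{g,T}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\alpha$ and $\beta$ be partitions of the same positive integer, let
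$T=l(\alpha)+l(\beta)$, and write $(k_1,\dots,k_T)=(\alpha,-\beta)$. A smooth
pointed curve $(C,p_1,\dots,p_T)$ of genus $g$ has a map to $\PP^1$ with divisor
$\sum k_ip_i$ exactly when $\sO_C(\sum k_ip_i)$ is trivial. Each side of this
equivalence leads to a class of codimension $g$ on the moduli space
$\sM^{rt}_{g,T}$ of curves with rational tails. We work over $\C$, with rational
Chow groups, and assume $2g-2+T>0$.

On the side of maps, let $R$ be the stack of relative stable maps of genus $g$ to
an unparameterized, or rubber, $\PP^1$ with profiles $\alpha$ and $\beta$. It has
a virtual class, defined by J.~Li and Graber--Vakil \cite{L01,L02,GV05}, and a
stabilization map $\mu:R\to\Mbar_{g,T}$. Put
\[
P_{g,T}(\alpha,\beta)=\mu_*[R]^\vir .
\]
On the side of line bundles, let $\rho:J\to\Mbar_{g,T}$ be the universal Jacobian
of line bundles having degree zero on every component. Let $e$ be its zero
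section and $Z$ the image of $e$. Over $\sM_{g,T}$ we have the Abel--Jacobi
section $\sigma=\sO_C(\sum k_ip_i)$. It extends over $\sM^{rt}_{g,T}$: one pushes
the divisor to the component of genus $g$ and pulls the resulting line bundle
back to $C$. Put
\[
Q_{g,T}(\alpha,-\beta)=\sigma^*[Z]\in\CH^g(\sM^{rt}_{g,T}).
\]

\subsection{Statement of theorems}

Our purpose is to reprove the following result of Cavalieri, Marcus and Wise.

\begin{thm}[{\cite[Theorem~1.2]{CMW}}]\label{thm:rt}
In $\CH^g(\sM^{rt}_{g,T})$ we have
$P_{g,T}(\alpha,\beta)=Q_{g,T}(\alpha,-\beta)$.
\end{thm}

It is no harder to treat all stable curves at once. Let $\Sigma\subset J$ be the
closure of $\sigma(\sM_{g,T})$. Theorem~\ref{thm:rt} is a restriction of the next
statement, which is also known \cite{Hol,MW20,BHPSS}.

\begin{thm}\label{thm:all}
In $\CH^g(\Mbar_{g,T})$ we have $P_{g,T}(\alpha,\beta)=e^![\Sigma]$.
\end{thm}

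\subsection{Earlier proofs}

The proof in \cite{CMW} realizes $R$ as the preimage of $Z$ in a larger stack of
relative maps, with target $[\PP^1/\Gm]$. Obstruction theories are constructed
for both stacks and shown to be perfect. Their difference is computed and
matched, together with its obstruction classes, with the normal bundle of $Z$.
The larger stack is shown to be birational to the moduli space of curves, by
means of orbifold stable maps, and to be a local complete intersection whose
virtual class is its fundamental class. Costello's pushforward theorem \cite{C06}
then applies.

The extension to compact type by Marcus and Wise \cite{MW13} and the comparison
of Holmes \cite[Section~7]{Hol} both rely on this analysis. In \cite{MW20},
Marcus and Wise construct the larger stack by logarithmic methods, determine its
local structure, and again compare obstruction theories; the version with a
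target variety is in \cite{BHPSS}. A different route is to evaluate both classes,
one by orbifold localization \cite{JPPZ17} and the other by Hain's formula
\cite{H13}.

\subsection{The present argument}

We also realize $R$ as the preimage of $Z$ in a larger stack $\tR$, which
parameterizes rubber maps twisted by a varying line bundle. But we put the
obstruction theory on the projection from $\tR$ to the Jacobian, and not on the
inclusion of $R$ in $\tR$. It is Li's theory with the line bundle as a parameter,
so over $Z$ it is the theory of $R$ by definition. What remains is to push
$[\tR]^\vir$ forward to $J$. This class has the dimension of $\Mbar_{g,T}$, and
$\Sigma$ is the only component of the image of $\tR$ large enough to support it.

As a result we never compute an obstruction bundle, and we need not know whether
$\tR$ is reduced, irreducible, or of the expected dimension. We use neither
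orbifold nor logarithmic moduli spaces, nor Costello's theorem, nor localization.
The one input from relative Gromov--Witten theory is the construction, by Li and
Graber--Vakil, of the space of rubber maps over a smooth projective variety and
of its obstruction theory. We quote it as Theorem~\ref{thm:Li}. For a point it is
the definition of $[R]^\vir$, and we also use it for a product of projective
spaces.

\subsection{Attributions}

The idea of cutting $R$ out of a larger stack by the zero section comes from
\cite{CMW,MW13}, and our $\tR$ is a form of the stack used there. The use of the
closure $\Sigma$ comes from \cite{Hol,BHPSS}. Replacing a line bundle on a curve
by a map to projective space, in order to use rubber maps with a target, is a
device of \cite{BHPSS}. Exact sequences similar to \eqref{eq:ses} appear in
\cite{ACW}. Identifying the pushforward of a virtual class from its dimension and
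its behavior on an open set is a familiar technique; see for instance
\cite{Man}. What is new here, to our knowledge, is that such a count can replace
the comparison of obstruction theories.

\section{Comparison of the two classes}\label{sec:compare}

Write $\Mbar=\Mbar_{g,T}$ and $n=3g-3+T$. The morphism $\rho:J\to\Mbar$ is smooth
and separated of relative dimension $g$ \cite[Section~9.4]{BLR}. Let $\fM$ be the
stack of $T$-pointed prestable curves of genus $g$, and let
$\fJ=\fM\times_{\Mbar}J$. This is a smooth Artin stack of pure dimension $n+g$.
Its universal curve carries a line bundle $L$: take the Poincar\'e bundle,
trivialized along the first marking, and pull it back from the stabilization.
Over the zero section $\fM\subset\fJ$, the bundle $L$ is canonically trivial.

\subsection{Twisted rubber maps}

Let $\sT$ be the stack of chains of projective lines with markings $0$ and
$\infty$ at opposite ends \cite[Section~2.5]{GV05}. We call the components of a
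chain its \emph{levels}. Every family of chains $Y\to B$ has a canonical action
of $\Gm$, which scales each level with weight one \cite{ACFW}.

Let $\pi:C\to B$ be a family of pointed prestable curves. A $B$-morphism
$f:C\to Y$ is a \emph{rubber map} if
\begin{equation}\label{eq:contact}
f^*(0)=\sum_{k_i>0}k_ip_i,\qquad f^*(\infty)=\sum_{k_i<0}|k_i|\,p_i,
\end{equation}
and $f$ is predeformable. The last condition means that only nodes of $C$ map to
nodes of $Y$, and that near such a node, in \'etale coordinates $uv=b$ on $C$ and
$xy=a$ on $Y$, the map is $x=h_1u^m$, $y=h_2v^m$, with units $h_1,h_2$ whose
product is a function on the base.

These conditions are local on $C$. They are also preserved when we act on $f$ by
an invertible function $h$ on $C$, since in equivariant coordinates this replaces
$(h_1,h_2)$ by $(hh_1,h^{-1}h_2)$. So the following makes sense.

\begin{defn}
Let $L$ be a line bundle on $C$, and let $Y(L)\to C$ be the bundle with fiber $Y$
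associated to the $\Gm$-torsor of $L$. An \emph{$L$-twisted rubber map} is a pair
$(Y,f)$, where $Y$ is a family of chains over $B$ and $f$ is a section of $Y(L)$
that is a rubber map in local trivializations of $L$.

We let $\tR$ be the stack whose objects are a point $(C,L)$ of $\fJ$ together
with an $L$-twisted rubber map, subject to \emph{stability}: each geometric fiber
of $(C,L,Y,f)$ has finitely many automorphisms.
\end{defn}

An $\sO_C$-twisted rubber map is a rubber map. Thus, by definition, both squares
of the following diagram are cartesian:
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
R \ar[r] \ar[d] & \fM \ar[r] \ar[d] & \Mbar \ar[d]^{e} \\
\tR \ar[r] & \fJ \ar[r] & J .
}}
\end{equation}
The top row is $\mu$. We write $\tmu:\tR\to J$ for the bottom row.

\subsection{Proof of the theorems}

We use two general properties of virtual classes. Let $M$ be a Deligne--Mumford
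stack with a perfect obstruction theory of rank $r$ relative to a smooth,
pure-dimensional Artin stack $\fB$, so that $[M]^\vir$ has dimension
$\dim\fB+r$.
\begin{enumerate}
\item[(V1)] On an open substack that is smooth of dimension $\dim\fB+r$, the
class $[M]^\vir$ restricts to the fundamental class
\cite[Proposition~5.5]{BF}.
\item[(V2)] If $i:\fB'\to\fB$ is the embedding of a smooth closed substack, then
the obstruction theory pulls back to one for $M\times_\fB\fB'$ over $\fB'$, whose
virtual class is $i^![M]^\vir$. This is deformation invariance; see
\cite[Proposition~7.2]{BF}, \cite[Proposition~3.9]{LT} and
\cite[Proposition~3.8]{CL}.
\end{enumerate}

The theorems follow from two propositions. The first says that Li's construction
allows the line bundle as a parameter. It is proved in Section~\ref{sec:OT}.

\begin{prop}\label{prop:family}
The stack $\tR$ is Deligne--Mumford and $\tmu$ is proper. There is a perfect
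obstruction theory of rank $-g$ for $\tR$ over $\fJ$ whose pullback to the zero
section is the obstruction theory for $R$ over $\fM$ that defines $[R]^\vir$.
\end{prop}

In particular, $[\tR]^\vir$ has dimension $n$. The second proposition is proved
in Section~\ref{sec:count}.

\begin{prop}\label{prop:push}
In $\CH_n(J)$ we have $\tmu_*[\tR]^\vir=[\Sigma]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The embedding $\fM\to\fJ$ is a base change of $e$ and has the same codimension,
so its Gysin map is $e^!$. By Proposition~\ref{prop:family} and (V2), we have
$[R]^\vir=e^![\tR]^\vir$. Gysin maps commute with proper pushforward, so
\eqref{eq:diagram} and Proposition~\ref{prop:push} give
\[
\mu_*[R]^\vir=\mu_*e^![\tR]^\vir=e^!\,\tmu_*[\tR]^\vir=e^![\Sigma].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rt}]
Restrict everything to $\sM^{rt}_{g,T}$. There $\rho$ is proper, and its section
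$\sigma$ is a closed embedding with image $\Sigma$. The projection formula,
applied first to $e$ and then to $\sigma$, gives
\[
e^![\Sigma]=\rho_*\bigl([Z]\cdot[\Sigma]\bigr)=\sigma^*[Z].\qedhere
\]
\end{proof}

The same proof applies over the locus of curves of compact type, to which
$\sigma$ also extends, and recovers the theorem of \cite{MW13}.

\subsection{The dimension count}\label{sec:count}

Let $(C,L,Y,f)$ be a $\C$-point of $\tR$, and let $C^{st}$ be the stabilization
of $C$. Let $D$ be the normalization of a component of $C$. Its \emph{special
points} are the markings and the preimages of nodes. The section $f$ takes $D$
into a single level, and only special points go to the two ends of that level.
After choosing a coordinate on the level, we can therefore regard $f|_D$ as a
nonzero rational section $s_D$ of $L|_D$. Hence
\begin{equation}\label{eq:divisor}
L|_D\cong\sO_D(\operatorname{div}s_D),\quad\text{with $\operatorname{div}s_D$
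supported on the special points.}
\end{equation}

Suppose that $D$ is rational with at most two special points. Then $D$ is
contracted in $C^{st}$, so $L|_D$ is constant and $s_D$ is a rational function.
By stability this function is not constant, so it has a zero and a pole. Thus $D$
has exactly two special points, and $s_D=z^m$ with $m>0$, for a coordinate $z$
that puts them at $0$ and $\infty$. We call such a component a \emph{tube}. Since
no rational component has only one special point, stabilization contracts the
tubes and nothing else. The other components of $C$ correspond to the components
of $C^{st}$, with the same normalizations and the same special points.

Let $\Mirr\subset\Mbar$ be the open substack of irreducible curves. The formula
$\sigma=\sO_C(\sum k_ip_i)$ defines a section of $J$ over $\Mirr$, whose image is
the part of $\Sigma$ lying over $\Mirr$.

\begin{lem}\label{lem:irr}
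Over $\Mirr$, the morphism $\tmu$ is an isomorphism onto $\sigma(\Mirr)$.
\end{lem}

\begin{proof}
Consider first a $\C$-point with $C^{st}$ irreducible, so that exactly one
component of $C$ is not a tube. Suppose that some level receives only tubes, of
degrees $m_1,\dots,m_j$, and let $m$ be the product of these degrees. For each
$t\in\C^*$ we obtain an automorphism by scaling that level by $t^m$ and the
$i$-th tube by $t^{m/m_i}$. This contradicts stability. Therefore $Y$ has only
one level. By \eqref{eq:contact}, no node of $C$ maps to either end of it. A tube
would contain such a node, so there are no tubes and $C=C^{st}$.

Now consider a family over $B$ that lies over $\Mirr$. By the previous paragraph,
$C$ is stable and $Y$ is smooth over $B$. Hence $Y$ is the projective completion
of a line bundle $H$ on $B$, and $Y(L)$ is the projective completion of
$L\otimes\pi^*H$. A section satisfying \eqref{eq:contact} is the same as an
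isomorphism
\[
\phi:\sO_C\Bigl(\sum k_ip_i\Bigr)\xrightarrow{\ \sim\ }L\otimes\pi^*H ,
\]
and every pair $(H,\phi)$ gives a stable object. By the definition of $J$, such a
pair exists if and only if the map $B\to J$ factors through $\sigma$. When it
exists it is unique up to unique isomorphism, because $\pi_*\sO_C=\sO_B$.
\end{proof}

Since $\tmu$ is proper, its image is closed. Let $\Lambda\subset J$ be this
image, with its reduced structure.

\begin{lem}\label{lem:red}
The part of $\Lambda$ lying over $\Mbar\smallsetminus\Mirr$ has dimension less
than $n$.
\end{lem}

\begin{proof}
Consider a stratum of $\Mbar$ whose curves have $\nu\geq2$ components and
$\delta$ nodes. It has dimension $n-\delta$. Fix a curve $C_0$ in it. Pullback to
the normalization is a homomorphism from the fiber $J_{C_0}$ to the product of
the Jacobians of the normalized components, and its kernel is a torus of
dimension $\delta-\nu+1$ \cite[Section~9.2]{BLR}. There are only countably many
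divisors supported on the special points. So, by \eqref{eq:divisor}, the fiber of
$\Lambda$ over $C_0$ lies in countably many cosets of this torus. As $\C$ is
uncountable, that fiber has dimension at most $\delta-\nu+1$. The part of
$\Lambda$ over the stratum therefore has dimension at most
\[
(n-\delta)+(\delta-\nu+1)=n-\nu+1<n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
We prove the equality in $\CH_n(\Lambda)$. By Lemmas~\ref{lem:irr}
and~\ref{lem:red} and excision, this group restricts isomorphically to
$\CH_n(\sigma(\Mirr))$, so it suffices to work over $\Mirr$. There, by
Lemma~\ref{lem:irr}, the stack $\tR$ is smooth of dimension $n$ and maps
isomorphically onto $\Sigma$. By (V1) its virtual class is its fundamental class.
\end{proof}

\section{The obstruction theory}\label{sec:OT}

It remains to prove Proposition~\ref{prop:family}. Locally on $J$, the bundle $L$
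is pulled back along an unobstructed map $c$ from the curve to a projective
variety $X$. A twisted rubber map is then an ordinary rubber map over $X$ whose
projection to $X$ is $c$. We will see that its obstruction theory is Li's, with
$c$ held fixed.

\subsection{Conventions}

We take obstruction theories in the form used by Li \cite{LT,L02}; see \cite{CL}
for the relation with \cite{BF}. An obstruction theory for $M$ over $\fB$ assigns
a module $\Ob(B,I)$ to each affine scheme $B$ over $M$ and each $\sO_B$-module
$I$. To each square-zero extension $B\subset B'$ with ideal $I$, and each
extension of $B\to\fB$ to $B'$, it assigns a class in $\Ob(B,I)$ that vanishes
exactly when $B\to M$ extends compatibly. Both assignments are functorial.

The theory is \emph{perfect of rank $r$} if, \'etale locally on $M$, there is a
complex of vector bundles $E=[E^0\to E^1]$ with $\rk E^0-\rk E^1=r$ and with the
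following property: functorially in $(B,I)$, the module $H^0(E\otimes I)$
classifies extensions over the trivial square-zero extension $B[I]$, and
$H^1(E\otimes I)=\Ob(B,I)$.

\subsection{Rubber maps over a projective variety}\label{sec:Li}

Let $X$ be a smooth projective variety with a line bundle $N$, and fix a curve
class on $X$. Let $R(X,N)$ be the stack of stable maps of genus $g$, with contact
orders $k_i$, to unparameterized chains of copies of $\PP(N\oplus\sO_X)$
\cite[Section~2.4]{GV05}. In our language its objects are the stable tuples
$(C,c,Y,f)$, where $c:C\to X$ is a map in the given class and $(Y,f)$ is a
$c^*N$-twisted rubber map. When $X$ is a point, this stack is $R$.

We recall Li's construction. Take an object over an affine scheme $B$, a
square-zero extension $B\subset B'$ with ideal $I$, and an extension $C'$ of the
pointed curve to $B'$. Working locally on $B$, lift $B\to\sT$ to a smooth atlas
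$W\to\sT$. A \emph{chart} is a morphism $U\to V$ of affine schemes lying over
$C\to B$, with $U$ \'etale over $C$ and $V$ \'etale over $B$. It extends uniquely
to a chart $U'\to V'$ of $C'\to B'$. A \emph{local extension} of $(c,Y,f)$ on the
chart consists of an extension $V'\to W$, which extends the chain, together with
an extension of $(c,f)$ to $U'$ that is predeformable and satisfies
\eqref{eq:contact}.\footnote{The map $V'\to W$ is part of the data even when $U$
does not dominate $V$. That Li's definition should be read in this way was
pointed out in \cite[Section~4.3.1]{CMW}. The point concerns only the chain, and
does not affect the argument below.}

Let $\sD_X(I)$ be the sheaf of local extensions for the trivial extension $B[I]$
and the trivially extended curve. Form its \v Cech complex for a cover by small
charts. In degree zero, divide by $T_{W/\sT}\otimes I$, which accounts for
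changing the lift to $W$. Call the resulting complex $K_X(I)$.

\begin{thm}[Li, Graber--Vakil]\label{thm:Li}
The stack $R(X,N)$ is proper and Deligne--Mumford. Moreover, the following hold
\'etale locally on it.
\begin{enumerate}
\item[(a)] Local extensions exist on small charts, and form a torsor under
$\sD_X(I)$.
\item[(b)] Functorially in $(B,I)$, the complex $K_X(I)$ is quasi-isomorphic to
$[E^0\to E^1]\otimes I$, where $E^0$ and $E^1$ are vector bundles with
$\rk E^0-\rk E^1=\chi(c^*T_X)-g$. Its cohomology is unchanged by refining the
cover or the atlas.
\end{enumerate}
The modules $H^1(K_X(I))$, with the classes of the torsors in \textup{(a)}, form
the perfect obstruction theory over $\fM$ that defines $[R(X,N)]^\vir$.
\end{thm}

The moduli stack is constructed in \cite{L01}, and the obstruction theory in
\cite[Section~1]{L02}, where the local statement is Lemma~1.12. The passage to
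rubber targets is in \cite[Sections~2.4, 2.8 and~2.9]{GV05}. The rank expresses
the fact that the virtual dimension is $g$ less than that of the space
$\Mbar_{g,T}(X)$ of stable maps \cite[Section~0.2]{JPPZ20}.

\subsection{Local models}

\begin{lem}\label{lem:local}
The stack $J$ has an \'etale cover by affine schemes $S$ with the following
property. If $C_S$ is the stable curve over $S$, there are a smooth projective
variety $X$, a line bundle $N$ on $X$, and a map $c_S:C_S\to X$ with
$c_S^*N\cong L$, such that:
\begin{enumerate}
\item[(i)] $H^1(C,c^*T_X)=0$ whenever $C$ is a prestable curve whose
stabilization is a fiber of $C_S$, and $c:C\to X$ is the induced map;
\item[(ii)] $\tR\times_JS\cong R(X,N)\times_{\Mbar_{g,T}(X)}S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be any connected affine scheme that is \'etale over $J$. Choose a line
bundle $A$ on $C_S$ so ample that $A\otimes L$ and $A$ are globally generated and
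have no $H^1$ on the fibers. Generating sections of these two bundles define a
map $c_S:C_S\to X=\PP^a\times\PP^b$, and $N=\sO(1,-1)$ pulls back to $L$.

By the Euler sequence, $c_S^*T_X$ is a quotient of
$(A\otimes L)^{\oplus(a+1)}\oplus A^{\oplus(b+1)}$, so it has no $H^1$ on the
fibers. Stabilization contracts only trees of rational curves, so pulling back a
vector bundle along it does not change its cohomology. This proves (i).

An object of the right side of (ii) over an $S$-scheme $B$ is a tuple
$(C,c,Y,f)$, together with an identification of the stabilization of the map $c$
with the pullback of $c_S$. Since $C_S$ is already a stable curve, this amounts
to an identification of $C^{st}$ with $C_S\times_SB$, the map $c$ being the
composite $C\to C_S\to X$. Then $c^*N=L$, and $(Y,f)$ is an $L$-twisted rubber
map. These are the data on the left side of (ii). On both sides, stability says
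that only finitely many automorphisms of a fiber act trivially on $C^{st}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:family}}

The morphism $R(X,N)\to\Mbar_{g,T}(X)$ is proper, since its source is proper and
its target is separated. So Lemma~\ref{lem:local}(ii) shows that $\tR$ is a
Deligne--Mumford stack and that $\tmu$ is proper.

\smallskip
\noindent\textbf{Definition of the theory.}
Take an affine scheme $B\to\tR$, a square-zero extension $B'$ with ideal $I$, and
an extension $B'\to\fJ$. The last gives a curve $C'$ with a line bundle $L'$.
Define local extensions of $(Y,f)$ as in Section~\ref{sec:Li}, asking now that
$f$ extend to an $L'$-twisted rubber map on $U'$. Define the sheaf $\sD(I)$ and
the complex $K(I)$ from these in the same way, and put $\Ob(B,I)=H^1(K(I))$. We
check below that the local extensions form a torsor under $\sD(I)$. Its class is
the obstruction: it vanishes exactly when local extensions can be chosen so as to
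glue. Likewise $H^0(K(I))$ classifies the extensions over $B[I]$.

If $B'\to\fJ$ factors through the zero section, then $L'=\sO_{C'}$, and these
definitions are those of Section~\ref{sec:Li} with $X$ a point. So the pullback
of this theory to the zero section is the theory that defines $[R]^\vir$.

The remaining assertions are local. We may therefore assume that $B\to J$ factors
through a scheme $S$ as in Lemma~\ref{lem:local}. Since $S$ is \'etale over $J$,
the factorization extends to $B'$. We obtain a map $c':C'\to X$ extending $c$,
with $c'^*N=L'$. The variety $X$ is used only in the verifications, and does not
enter the definitions above.

\smallskip
\noindent\textbf{The local extensions form a torsor.}
A local extension of $(Y,f)$ is the same as a local extension of $(c,Y,f)$ in
which $c$ is extended by $c'$. Take a chart so small that $U$ maps into an open
subset of $X$ on which $N$ is trivial. Over that subset the target is a product
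with $Y$, and predeformability and \eqref{eq:contact} concern only the factor
$Y$. A local extension of $(c,Y,f)$ is therefore a pair of independent choices:
an extension of $c$, and an extension of $Y$ and of the map $U\to Y$.

Such a pair exists by Theorem~\ref{thm:Li}(a), and we may replace its first
member by $c'$. So local extensions of $(Y,f)$ exist. The same description,
applied to $B[I]$, shows that the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\sD(I)\longrightarrow\sD_X(I)\longrightarrow
c^*T_X\otimes I\longrightarrow0
\end{equation}
is split exact on each small chart. The local extensions of $(c,Y,f)$ and of $c$
are torsors under the second and third terms. Hence the fiber over $c'$ is a
torsor under $\sD(I)$.

\smallskip
\noindent\textbf{The theory is perfect.}
Changing the lift to $W$ does not move $c$. So \eqref{eq:ses} gives an exact
sequence of complexes
\[
0\longrightarrow K(I)\longrightarrow K_X(I)\longrightarrow
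\check C^\bullet(c^*T_X\otimes I)\longrightarrow0,
\]
functorial in $(B,I)$. Refining the cover or the atlas does not change the
cohomology of the second or third term, so it does not change that of the first.
Thus $\Ob(B,I)$ is well defined.

By Lemma~\ref{lem:local}(i) and cohomology and base change, $G=\pi_*c^*T_X$ is a
vector bundle of rank $\chi(c^*T_X)$, and the third term is quasi-isomorphic to
$G\otimes I$ in degree zero. By Theorem~\ref{thm:Li}(b), the second term is
quasi-isomorphic to $[E^0\to E^1]\otimes I$. Since $B$ is affine, the map between
them is represented by a map $E^0\to G$. Therefore
\[
K(I)\simeq[E^0\to E^1\oplus G]\otimes I ,
\]
and the theory is perfect of rank
$\bigl(\chi(c^*T_X)-g\bigr)-\chi(c^*T_X)=-g$. \qed

\end{document}
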